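\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbf{R}}
\newcommand{\half}{\tfrac12}

\title{\scshape A short proof of the behavioural\\characterisation of moral hazard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sinander (2024) showed that six axioms characterise the preferences over contracts that arise from hidden, costly effort. His proof rests on the representation theorem for variational preferences. I give a short direct proof, which uses only the mixture-space theorem and the existence of subgradients, and which treats bounded and unbounded utility alike. I also show that the characterisation requires infinite effort costs to be allowed, and determine exactly when they can be avoided.
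\end{abstract}

\section{Introduction}

An agent who can influence her output by exerting costly effort ranks incentive contracts in a distinctive way. Sinander (2024, Proposition 1) determined exactly how: a preference over contracts comes from the moral-hazard model if and only if it satisfies six axioms. Four of these are routine. The other two say that the agent does not gain from mixing equally good contracts, and that her ranking of two contracts does not depend on which output-independent lottery is mixed into both. In this paper, I give a short proof of this result.

The existing proof reverses the agent's preference and invokes Theorem 3 of Maccheroni, Marinacci and Rustichini (2006), henceforth MMR. The work lies in that theorem, and much of it is due to the possibility that utility is bounded. If utility ranged over the whole real line, then any two contracts could be made indifferent by a lump-sum transfer of utility, and aversion to mixing would at once make the agent's valuation convex. When utility is bounded, the required transfer may not be available. MMR proceed through a general theory of `niveloids' (monotone functionals that commute with the addition of constants), including their extension from a restricted domain to the whole space.

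My proof does without this theory. Once certainty equivalents have been defined, it has three steps. First, an explicit choice of mixture gives the value of \emph{every} feasible transfer in a single application of the independence axiom. Second, if the valuation rose above one of its chords, then an \emph{arbitrarily small} transfer would produce a violation of aversion to mixing, and small transfers are always feasible in the interior of the domain. Third, the subgradients at interior points are probability distributions, and these serve as the agent's efforts. The continuity axiom takes care of the boundary.

The argument thus needs no extension theorem, no biconjugation theorem, and no case distinctions about the range of utility. It also yields as a by-product Sinander's Lemma 1, on reducing effort to a choice of output distribution, which he proves separately using hemi-continuous correspondences on spaces of measures.

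One point in the statement needs care. Sinander defines the cost of effort to be finite, but the cost that he constructs (in the proof of his Lemma 1) may be infinite. I allow infinite costs, as his proof does. This is unavoidable: with finite costs, the characterisation is true for bounded utility but false in general. For completeness, I also derive his results on identification, confidence and optimism.

\subsection{Related literature}

The result is Sinander's, and the closest proof is MMR's. From MMR I take the outline (expected utility, translation, convexity, duality) and the idea of making nearby profiles indifferent by adding a constant. Their theorem covers arbitrary state spaces, whereas I follow Sinander in assuming finitely many output levels. The theory of niveloids is developed further by Cerreia-Vioglio, Maccheroni, Marinacci and Rustichini (2014). My contribution is to replace that theory with the direct arguments of section~\ref{sec:main}. The device of examining the point at which a function is furthest above a chord is classical, as is the formula that I use for the cost (see e.g.\ F\"ollmer and Schied, 2002).

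The axiomatic study of hidden actions goes back to Dr\`eze (1961, 1987), who treats costless effort. Costly control of probabilities is axiomatised in Dr\`eze's framework by Cerreia-Vioglio, Maccheroni, Marinacci and Rustichini (2011), and Ergin and Sarver (2010) obtain a related representation for preferences over menus. The duality behind the result on optimism is due to Dziewulski and Quah (2024).

\subsection{Roadmap}

Section~\ref{sec:setting} sets out the model and the axioms. Section~\ref{sec:main} states and proves the characterisation, and does not rely on anything that follows it. Section~\ref{sec:other} treats identification, confidence and optimism. Finite costs are discussed in appendix~\ref{app:finite}.

\section{Setting}\label{sec:setting}

\subsection{Definitions and conventions}

Output lies in a non-empty finite set $S$, and pay lies in an interval $\Pi\subseteq\R$ containing two fixed prizes $\pi_0<\pi_1$. Write $\Delta(S)$ for the distributions on $S$, and $\Delta(\Pi)$ for the finitely supported lotteries over $\Pi$. The set of \emph{contracts} is $W=\Delta(\Pi)^S$. Contracts are mixed output by output. We regard prizes as lotteries, and lotteries as constant contracts.

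A \emph{utility function} is a strictly increasing $u:\Pi\to\R$ with $u(\pi_0)=0$ and $u(\pi_1)=1$, extended to lotteries by taking expectations. The \emph{profile} of a contract $w$ is the vector $u\circ w\in\R^S$. We order vectors coordinatewise, regard numbers as constant vectors, and write $p\cdot f=\sum_{s\in S}p(s)f(s)$. The indicator vector of $s\in S$ is $1_s$. Monotonicity is meant weakly unless we say otherwise.

\subsection{The moral-hazard model}

A \emph{moral-hazard model} consists of a non-empty compact convex set $E$ of efforts in a Euclidean space, a lower semi-continuous cost $C:E\to[0,\infty]$ with $\inf C=0$, a continuous map $e\mapsto P_e$ from $E$ to $\Delta(S)$, and a utility function $u$. The model values a contract $w$ at
\[
V(w)=\sup_{\mu}\int_E\bigl[P_e\cdot(u\circ w)-C(e)\bigr]\,\mu(\mathrm{d}e),
\]
where $\mu$ ranges over the Borel probability measures on $E$. A relation $\succeq$ on $W$ is a \emph{moral-hazard preference} if it is represented by the valuation $V$ of some model. We call a model \emph{parsimonious} if $E=\Delta(S)$, $P_p=p$ for every $p$, and the cost is convex. Such a model is written $(c,u)$, where $c$ is its cost.

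The integrand above is upper semi-continuous on a compact set, so the supremum is attained by a point mass. Hence $V(w)=M(u\circ w)$, where
\[
M(f)=\max_{e\in E}\bigl[P_e\cdot f-C(e)\bigr]\qquad\text{for } f\in\R^S .
\]

\begin{observation}\label{obs:M}
$M$ is increasing, convex and continuous, and it satisfies $M(k)=k$ and $M(f+k)=M(f)+k$ for all $f\in\R^S$ and $k\in\R$.
\end{observation}

\begin{proof}
$M$ is a maximum of increasing affine functions that commute with the addition of constants, and $M(0)=-\inf C=0$. Continuity holds since $M(f)\le M(g)+\max(f-g)$ for all $f$ and $g$.
\end{proof}

\subsection{The axioms}

Let $\succeq$ be a binary relation on $W$, with symmetric part $\sim$ and asymmetric part $\succ$. Each axiom is imposed for all contracts $w,w',w''$, all lotteries $y,y'$ and all $\alpha\in(0,1)$.

\begin{description}[itemsep=1pt]
\item[Weak order.] Completeness and transitivity hold.
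\item[Monotonicity.] A larger prize is strictly preferred to a smaller one.
\item[Dominance.] $w\succeq w'$ whenever $w(s)\succeq w'(s)$ for all $s\in S$.
\item[Continuity.] The $t\in[0,1]$ with $tw+(1-t)w'\succeq w''$ form a closed set, as do those with $w''\succeq tw+(1-t)w'$.
\item[Quasiconvexity.] If $w\sim w'$, then $w\succeq\alpha w+(1-\alpha)w'$.
\item[MMR Independence.] If $\alpha w+(1-\alpha)y\succeq\alpha w'+(1-\alpha)y$, then the same is true with $y'$ in place of $y$.
\end{description}

\section{Behavioural characterisation}\label{sec:main}

\begin{proposition}[Sinander, 2024]\label{prop:main}
The following properties of a binary relation $\succeq$ on $W$ are equivalent:
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item It satisfies the six axioms.
\item It is a moral-hazard preference.
\item It is represented by a parsimonious model.
\end{enumerate}
\end{proposition}

The proof uses two textbook facts.

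\begin{description}
\item[Mixture-space theorem] (Herstein and Milnor, 1953, Theorem 8). Let a relation on $\Delta(\Pi)$ satisfy Weak order and Continuity, and suppose that $x\sim x'$ implies $\half x+\half y\sim\half x'+\half y$ for all $y$. Then the relation is represented by the expectation of some function $\Pi\to\R$.
\item[Existence of subgradients] (Rockafellar, 1970, Theorem 23.4). Let $I$ be a real-valued convex function on an open convex set $D\subseteq\R^S$. For each $f\in D$, there is a $p\in\R^S$ with $I(g)\ge I(f)+p\cdot(g-f)$ for all $g\in D$.
\end{description}

In the next three lemmata, $\succeq$ is assumed to satisfy the six axioms.

\subsection{Certainty equivalents}

\begin{lemma}\label{lem:ce}
There are a utility function $u$, with range $U=u(\Delta(\Pi))$, and a function $I:U^S\to U$ such that $w\mapsto I(u\circ w)$ represents $\succeq$. The function $I$ is increasing, is continuous along line segments, and satisfies $I(k)=k$ for $k\in U$.
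\end{lemma}

\begin{proof}
If $x\sim x'$ are lotteries, then $\half x+\half x\succeq\half x'+\half x$ by Quasiconvexity, so $\half x+\half y\succeq\half x'+\half y$ for all $y$ by MMR Independence. By symmetry, this is an indifference. The mixture-space theorem therefore gives an expected-utility representation $u$ on lotteries. By Monotonicity, $u$ is strictly increasing, and we normalise it. Its range $U$ is an interval containing $[0,1]$.

The map $w\mapsto u\circ w$ carries $W$ onto $U^S$ and preserves mixtures, and contracts with the same profile are indifferent by Dominance. So we may view $\succeq$ as a relation on $U^S$. It inherits the axioms, with numbers in $U$ playing the role of lotteries, and it ranks these numbers by size.

For $f\in U^S$, Dominance gives $\max f\succeq f\succeq\min f$. By Continuity and the connectedness of $[\min f,\max f]$, some number $I(f)$ in this interval is indifferent to $f$. This number is unique, so $I$ represents $\succeq$, is increasing, and fixes constants. Along a segment, the sets on which $I\ge k$ and on which $I\le k$ are closed: by Continuity if $k\in U$, and trivially otherwise. Thus $I$ is continuous along segments.
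\end{proof}

\subsection{Transfers}

\begin{lemma}\label{lem:transfer}
If $k\in\R$ and both $f$ and $f+k$ lie in $U^S$, then $I(f+k)=I(f)+k$.
\end{lemma}

\begin{proof}
We may assume that $k>0$ and that $f$ is not constant. Let $a=\min f$ and $b=\max f+k$, both of which lie in $U$, and define $\alpha\in(0,1)$ by $(1-\alpha)(b-a)=k$. The map $t\mapsto\alpha t+(1-\alpha)a$ carries $[a,b]$ onto $[\min f,\max f]$, which contains $I(f)$ and every value of $f$. So there are $g\in[a,b]^S$ and $r\in[a,b]$ with
\[
\alpha g+(1-\alpha)a\;=\;f\;\sim\;I(f)\;=\;\alpha r+(1-\alpha)a .
\]
By MMR Independence, the indifference survives when $a$ is replaced by $b$. This adds $k$ to both sides, giving $f+k\sim I(f)+k$.
\end{proof}

\subsection{Convexity}

Let $D$ be the interior of $U^S$. It is convex and contains the constant $\half$.

\begin{lemma}\label{lem:convex}
$I$ is convex on $D$.
\end{lemma}

\begin{proof}
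Fix $f,g\in D$ and write $f_t=(1-t)f+tg$. Suppose that the continuous function $t\mapsto I(f_t)-(1-t)I(f)-tI(g)$ is positive somewhere on $[0,1]$, and let $t\in(0,1)$ be its largest maximiser. For small $\delta>0$, the function is weakly lower at $t-\delta$ and strictly lower at $t+\delta$, so
\[
m:=\half I(f_{t-\delta})+\half I(f_{t+\delta})<I(f_t).
\]
Let $k=\half I(f_{t+\delta})-\half I(f_{t-\delta})$. As $\delta\to0$, the profiles $f_{t-\delta}+k$ and $f_{t+\delta}-k$ converge to $f_t\in D$, so they lie in $D$ when $\delta$ is small. By Lemma~\ref{lem:transfer}, both have value $m$. Their midpoint is $f_t$, so Quasiconvexity gives $I(f_t)\le m$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

\emph{(1) implies (3).} With $u$ and $I$ as above, define
\begin{equation}\label{eq:c}
c(p)=\sup_{g\in D}\bigl[p\cdot g-I(g)\bigr]\qquad\text{for } p\in\Delta(S).
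\end{equation}
As a supremum of affine functions, $c$ is convex and lower semi-continuous. Taking $g=\half$ shows that $c\ge0$.

Fix $f\in D$. By Lemma~\ref{lem:convex}, $I$ has a subgradient $p$ at $f$:
\[
p\cdot(g-f)\le I(g)-I(f)\qquad\text{for all } g\in D .
\]
For small $\varepsilon>0$, taking $g=f-\varepsilon1_s$ gives $p(s)\ge0$ because $I$ is increasing, and taking $g=f\pm\varepsilon$ gives $\sum_sp(s)=1$ by Lemma~\ref{lem:transfer}. So $p\in\Delta(S)$, and the displayed inequality says that $c(p)=p\cdot f-I(f)$. The case $f=\half$ shows that $\inf c=0$, so $(c,u)$ is a parsimonious model. Let $M$ be its value function.

On $D$, we have $M\le I$ by \eqref{eq:c}, and $M\ge I$ by the previous paragraph. For any $f\in U^S$, the segment from $\half$ to $f$ lies in $D$, except perhaps for $f$ itself. Both $M$ and $I$ are continuous along this segment, so $M(f)=I(f)$. Hence $(c,u)$ represents $\succeq$.

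\medskip\noindent
\emph{(3) implies (2)} by definition.

\medskip\noindent
\emph{(2) implies (1).} Let $V(w)=M(u\circ w)$ represent $\succeq$, and use Observation~\ref{obs:M}. Weak order is immediate. Monotonicity and Dominance hold because $V=u$ on lotteries and $M$ is increasing. Continuity and Quasiconvexity hold because $M$ is continuous and convex. MMR Independence holds because
\[
V(\alpha w+(1-\alpha)y)=M(\alpha\,u\circ w)+(1-\alpha)u(y). \tag*{\qed}
\]

\begin{remark}
The proof uses Quasiconvexity only for $\alpha=\half$, so that axiom may be weakened accordingly.
\end{remark}

\section{Identification, confidence and optimism}\label{sec:other}

The remaining results of Sinander (2024) now follow by standard convex analysis. Let $\succeq$ be a moral-hazard preference. All models that represent it share the same $u$, by the uniqueness of normalised expected utility. They all have $M=I$ on $U^S$, since $w\sim x$ for a lottery $x$ implies $M(u\circ w)=u(x)$. We call \eqref{eq:c} the \emph{canonical cost} of $\succeq$.

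Say that $\succeq$ has \emph{unbounded utility} if $U$ is unbounded above or below.\footnote{Sinander's `unbounded' preferences are those with $U=\R$. Either direction suffices here.} In that case, every $f\in\R^S$ can be moved into $D$ by adding a constant. So for any model that represents $\succeq$, the canonical cost satisfies
\begin{equation}\label{eq:conj}
c(p)=\sup_{f\in\R^S}\bigl[p\cdot f-M(f)\bigr]\qquad\text{for } p\in\Delta(S).
\end{equation}

\begin{proposition}[identification]\label{prop:id}
A moral-hazard preference with unbounded utility is represented by exactly one parsimonious model.
\end{proposition}

\begin{proof}
Let $(\tilde c,u)$ be such a model, and set $\tilde c=\infty$ outside $\Delta(S)$. Then $M$ is the convex conjugate of $\tilde c$. A proper, convex and lower semi-continuous function is the conjugate of its conjugate (Rockafellar, 1970, Theorem 12.2), so
\begin{equation}\label{eq:biconj}
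\tilde c(p)=\sup_{f\in\R^S}\bigl[p\cdot f-M(f)\bigr]\qquad\text{for all } p\in\R^S .
\end{equation}
By \eqref{eq:conj}, $\tilde c$ is the canonical cost.
\end{proof}

Now let $\succeq$ and $\succeq'$ be moral-hazard preferences with utility functions $u,u'$ and canonical costs $c,c'$. Call $\succeq$ \emph{more confident than} $\succeq'$ if, for all contracts $w$ and lotteries $x$, $w\succeq'x$ implies $w\succeq x$ and $w\succ'x$ implies $w\succ x$.

\begin{proposition}[confidence]\label{prop:conf}
$\succeq$ is more confident than $\succeq'$ exactly when $u=u'$ and $c\le c'$.\footnote{Sinander states this for arbitrary parsimonious representations. By Proposition~\ref{prop:id}, that is the same thing when utility is unbounded. With bounded utility, the choice of cost matters. If $S=\{0,1\}$, $\Pi=[0,1]$ and $u(\pi)=\pi$, then the costs $2p(1)$ and $p(1)$ represent the same preference, which is more confident than itself.}
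\end{proposition}

\begin{proof}
If $\succeq$ is more confident than $\succeq'$, then the two agree on lotteries, so $u=u'$. Given $u=u'$, greater confidence is equivalent to $I\ge I'$. This inequality implies $c\le c'$ by \eqref{eq:c}. Conversely, $c\le c'$ implies $I=M\ge M'=I'$ on $U^S$.
\end{proof}

Finally, order the output levels as $s_1<\dots<s_n$. Call $\succeq$ \emph{more optimistic than} $\succeq'$ if, whenever $u\circ w-u\circ w'$ is increasing in output, $w\succeq'w'$ implies $w\succeq w'$ and $w\succ'w'$ implies $w\succ w'$. Write $p\ge_1q$ for first-order stochastic dominance, meaning that $(p-q)\cdot h\ge0$ for every increasing $h:S\to\R$. The cost $c$ is \emph{up-shifted from} $c'$ if all $p,p'\in\Delta(S)$ admit $q,q'\in\Delta(S)$ with
\[
p\ge_1q',\qquad q\ge_1p',\qquad q+q'=p+p',\qquad c(q)+c'(q')\le c(p)+c'(p').
\]

\begin{proposition}[optimism]\label{prop:opt}
Suppose that both preferences have unbounded utility. Then $\succeq$ is more optimistic than $\succeq'$ exactly when $u=u'$ and $c$ is up-shifted from $c'$.
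\end{proposition}

The proof is in appendix~\ref{app:opt}.

\appendix

\section{Finite costs}\label{app:finite}

\begin{proposition}\label{prop:finite}
A moral-hazard preference with canonical cost $c$ is represented by a model with real-valued $C$ if and only if $K=\{p\in\Delta(S):c(p)<\infty\}$ is closed. This is always so when $u$ is bounded.
\end{proposition}

\begin{proof}
If $K$ is closed, then it is non-empty, compact and convex, and we may take $E=K$, $C=c$ and $P_p=p$. If $u$ is bounded, then $c\le\sup U-\inf U$ by \eqref{eq:c}, so $K=\Delta(S)$.

It remains to show that $K$ is closed when utility is unbounded and some representing model has real-valued $C$. Let $Q$ be the convex hull of $\{P_e:e\in E\}$, which is compact. By \eqref{eq:conj}, $c(P_e)\le C(e)<\infty$, so $Q\subseteq K$ by the convexity of $c$. If $p\in\Delta(S)\setminus Q$, choose $f$ with $p\cdot f>\beta:=\max_{q\in Q}q\cdot f$. Since $C\ge0$, we have $M(tf)\le t\beta$ for all $t>0$, so $c(p)=\infty$ by \eqref{eq:conj}. Thus $K=Q$.
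\end{proof}

\begin{example}
Let $S=\{0,1\}$ and $\Pi=\R$, let $u$ be affine, and let $c(p)=-\log p(1)$. The parsimonious model $(c,u)$ defines a preference that satisfies the six axioms. By Proposition~\ref{prop:id}, $c$ is its canonical cost. The set $K=\{p:p(1)>0\}$ is not closed, so no model with real-valued $C$ represents this preference.
\end{example}

\section{Proof of Proposition~\ref{prop:opt}}\label{app:opt}

The argument follows Sinander's, except that we prove the duality that he quotes from Dziewulski and Quah (2024, Proposition 9).

If $\succeq$ is more optimistic than $\succeq'$, then the two agree on lotteries. So we may assume that $u=u'$. Let $M$ and $M'$ be the value functions of $(c,u)$ and $(c',u)$. Greater optimism is equivalent to
\begin{equation}\label{eq:diff}
M(f)-M(g)\ge M'(f)-M'(g)\qquad\text{whenever $f-g$ is increasing.}
\end{equation}
Indeed, \eqref{eq:diff} plainly implies greater optimism. Conversely, the inequality is unaffected by adding constants to $f$ and to $g$. We may therefore assume that $M'(f)=M'(g)$ and $f,g\in U^S$, and then greater optimism gives $M(f)\ge M(g)$.

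Suppose that $c$ is up-shifted from $c'$ and that $f-g$ is increasing. Let $p$ attain $M(g)$, let $p'$ attain $M'(f)$, and take $q,q'$ as in the definition. With $d=q-p'=p-q'$, we have $d\cdot(f-g)\ge0$, so
\begin{align*}
M(f)+M'(g)&\ge q\cdot f+q'\cdot g-c(q)-c'(q')\\
&\ge p'\cdot f+p\cdot g+d\cdot(f-g)-c(p)-c'(p')\;\ge\;M'(f)+M(g).
\end{align*}
This is \eqref{eq:diff}.

Suppose instead that \eqref{eq:diff} holds. Fix $p,p'\in\Delta(S)$ and let $m=c(p)+c'(p')$. If $m=\infty$, take $q=p'$ and $q'=p$. Otherwise, the convex function
\[
F(f,g)=M(f)+M'(g)-p'\cdot f-p\cdot g+m
\]
is non-negative whenever $f-g$ is increasing, because then
\[
M(f)+M'(g)\ge M(g)+M'(f)\ge p\cdot g+p'\cdot f-m .
\]
We now use Lagrange multipliers (Rockafellar, 1970, Theorem 28.2): if a real-valued convex function $F$ on a Euclidean space is non-negative wherever finitely many linear functions $\ell_i$ are all non-negative, then $F\ge\sum_i\lambda_i\ell_i$ everywhere, for some $\lambda_i\ge0$. This gives a vector $d=\sum_{i<n}\lambda_i(1_{s_{i+1}}-1_{s_i})$ with $F(f,g)\ge d\cdot(f-g)$ for all $f,g\in\R^S$. With $q=p'+d$ and $q'=p-d$, this reads
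\[
\bigl[q\cdot f-M(f)\bigr]+\bigl[q'\cdot g-M'(g)\bigr]\le m .
\]
Taking suprema and using \eqref{eq:biconj} yields $c(q)+c'(q')\le m<\infty$, and in particular $q,q'\in\Delta(S)$. Since $d\cdot h\ge0$ for every increasing $h$, we have $q\ge_1p'$ and $p\ge_1q'$. So $c$ is up-shifted from $c'$. \qed

\section*{References}

\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=1pt}
\item Cerreia-Vioglio, S., Maccheroni, F., Marinacci, M., \& Rustichini, A. (2011). A theory of conscientiousness. Working paper, 30 December 2011.
\item Cerreia-Vioglio, S., Maccheroni, F., Marinacci, M., \& Rustichini, A. (2014). Niveloids and their extensions: Risk measures on small domains. \emph{Journal of Mathematical Analysis and Applications}, 413, 343--360.
\item Dr\`eze, J. H. (1961). Les fondements logiques de l'utilit\'e cardinale et de la probabilit\'e subjective. In \emph{La D\'ecision}. CNRS.
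\item Dr\`eze, J. H. (1987). \emph{Essays on economic decisions under uncertainty}. Cambridge University Press.
\item Dziewulski, P., \& Quah, J. K.-H. (2024). Comparative statics with linear objectives: Normality, complementarity, and ranking multi-prior beliefs. \emph{Econometrica}, 92, 167--200.
\item Ergin, H., \& Sarver, T. (2010). A unique costly contemplation representation. \emph{Econometrica}, 78, 1285--1339.
\item F\"ollmer, H., \& Schied, A. (2002). Convex measures of risk and trading constraints. \emph{Finance and Stochastics}, 6, 429--447.
\item Herstein, I. N., \& Milnor, J. (1953). An axiomatic approach to measurable utility. \emph{Econometrica}, 21, 291--297.
\item Maccheroni, F., Marinacci, M., \& Rustichini, A. (2006). Ambiguity aversion, robustness, and the variational representation of preferences. \emph{Econometrica}, 74, 1447--1498.
\item Rockafellar, R. T. (1970). \emph{Convex analysis}. Princeton University Press.
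\item Sinander, L. (2024). Optimism, overconfidence, and moral hazard. arXiv:2304.08343, version of 24 May 2024.
\end{list}

\end{document}
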